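\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\epsilon}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\oT}{\overline{T}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\procbox}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\title{Approximately Counting Four-Cycles in Two Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

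\begin{document}
\maketitle

\begin{abstract}
We study the task of estimating the number $T$ of four-cycles in a graph whose $m$ edges arrive as a stream in arbitrary order. Any constant number of passes requires $\Omega(m/\sqrt{T})$ space. The algorithm known to meet this bound on all graphs makes three passes, and the best two-pass bound is larger by a factor of the degeneracy of the graph. We give a {\em two-pass\/} algorithm that returns a $(1\pm\eps)$-approximation of $T$ on every graph, in space $\frac{m}{\sqrt{T}}\cdot\poly(\log n,1/\eps)$, where $n$ is the number of vertices.

We also determine when the second pass can be dropped. If $T\geq 1024m/\eps$, then a single pass achieves the same space bound, whereas for $T\leq m/(200\eps)$ a single pass requires $\Omega(m)$ space. Thus the number of passes needed for near-optimal space is one above a threshold of order $m/\eps$, and two below it. Both algorithms allow edge deletions.
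\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The four-cycle is the shortest cycle that a bipartite graph can contain, and after the triangle it is the pattern whose count has received the most attention in graph streams. In this model the edges of a graph are presented one at a time, in an order chosen by an adversary. An algorithm may read the sequence a few times, and it is judged by its memory and by its number of passes.

For a graph with $m$ edges and $T$ four-cycles, Bera and Chakrabarti~\cite{BC17} gave a two-pass algorithm that uses space roughly $m^2/T$. McGregor and Vorotnikova~\cite{MV20} obtained space $m/T^{1/4}$ with three passes, and proved that $\Omega(m/\sqrt{T})$ space is needed for any constant number of passes. Vorotnikova~\cite{Vor20} lowered the three-pass bound to $m/T^{1/3}$, and L\"uderssen, Neumann and Peng~\cite{LNP26a} recently reached $m/\sqrt{T}$, again with three passes. In a subsequent paper~\cite{LNP26b} they gave a two-pass algorithm with space $Dm/\sqrt{T}$, where $D$ is the degeneracy of the graph. This is optimal when $D$ is constant, but $D$ may be of order $\sqrt{m}$.

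One pass does not suffice in general~\cite{KMPV19}. This leaves the question of whether the optimal space bound can be reached in two passes on all graphs. We prove that it can.

\subsection{Results}

As is customary, the algorithm is given a lower bound $\oT\geq 1$ on $T$. For any $0<\eps\leq 1/2$, it makes two passes, uses
\[
\frac{m}{\sqrt{\oT}}\cdot\poly(\log n,1/\eps)
\]
bits of memory, and with high probability returns a value in $[(1-\eps)T,(1+\eps)T]$ (Theorem~\ref{thm:main}). When $\oT\geq 1024m/\eps$, a simplified version gives the same guarantee in one pass. The stream may contain deletions, and with the same resources we can output an almost uniformly distributed four-cycle (Corollary~\ref{cor:sample}).

The space bound is optimal up to the factor $\poly(\log n,1/\eps)$, which we have not tried to minimize. The threshold for one pass is optimal up to a constant factor, since a single pass needs $\Omega(m)$ space when $\oT\leq m/(200\eps)$ (Proposition~\ref{prop:onepass}).

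\subsection{Overview of the algorithm}\label{subsec:overview}

We follow the plan that Eden, Levi, Ron and Seshadhri~\cite{ELRS15} devised for counting triangles with few queries. There, a sampling test with fixed coins classifies vertices as heavy or light, the few triangles with too many heavy vertices are given up, and the others receive weights that compensate for the number of ways to find them. In the query model a test can be run whenever it is needed. In a stream, a test that is started after a cycle has been found costs another pass. Our main task is to design tests whose outcomes are already determined by the edges in memory.

In this overview $R$ stands for $\sqrt{T}$, and factors of $\poly(\log n,1/\eps)$ are ignored.

\subsubsection{One sample for all sampling rates}

Write a four-cycle as $(a,b,c,d)$. Given $1\leq\lambda\leq\kappa\leq R$, suppose that its four vertices are sampled with the respective probabilities
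\[
\frac{\kappa}{R},\qquad \frac{1}{\kappa},\qquad \frac{\lambda}{R},\qquad \frac{1}{\lambda}.
\]
The product is $1/T$, as it should be if we are to see a few cycles. Each of the edges $ab$, $bc$ and $cd$ has both ends sampled with probability at most $1/R$, so we can afford to store such edges. The edge $da$ can be recognized in a second pass. All choices of $\kappa$ and $\lambda$ are served by a single rule: hash every vertex to a number in $(0,1]$, and store an edge if the product of its two numbers is at most $1/R$.

\subsubsection{Matching the rates to the cycle}

No single choice of rates gives an estimator with small variance, because many cycles may share a vertex, an edge or a diagonal. We therefore let each cycle determine its own rates. The value $\kappa$ is the least one for which $a$ and $c$ lie on at most $\kappa R$ cycles each and have at most $\kappa$ common neighbors. If no edge of the cycle lies on more than $R$ cycles, we take $\lambda=\kappa$. If $da$ lies on $\mu R$ cycles, where $\mu$ is large, we take $\lambda=\kappa/\mu$. We show that these two cases cover all but a small fraction of the cycles, and that in both cases the variance is small.

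\subsubsection{Finding the rates without a third pass}

The numbers $\kappa$ and $\mu$ are not known, and the sample does not suffice to estimate them for every cycle. It does support a weaker operation. If $a$ was sampled at rate $\kappa/R$, then its edges to vertices sampled at rate $1/\kappa$ are in memory. This allows us to test whether $a$ lies on about $\kappa' R$ cycles of the relevant kind for every $\kappa'\geq\kappa$, though not for smaller $\kappa'$.

We accordingly define the {\em level\/} of a vertex as the {\em largest\/} value at which its test accepts, and we treat diagonals and edges in the same way. To verify that a level equals $\kappa$, one needs only the tests at $\kappa$ and above. So a cycle that is found at some rates can always tell whether these are its own rates. The tests do not have to be monotone or precise for this to work. They only have to be fixed in advance.

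\subsubsection{Assigning weights, and dropping the second pass}

A cycle can be written as $(a,b,c,d)$ in eight ways. If none of its edges is found to be heavy, all eight are used, with weight $1/8$ each. If one edge is found to be heavy, we use only the ways in which it is the edge $da$, and raise their weight to compensate.

The second pass is needed only for cycles with a heavy edge, since for $\lambda=\kappa$ all four edges are stored in the first pass. We prove that there are at most $m+O(\eps T)$ such cycles. When $T$ exceeds $m/\eps$ by a constant factor they can be neglected, and one pass is enough.

\subsection{A high level discussion of the lower bounds}

Both lower bounds come from standard communication problems. For many passes, a common element of two sets creates a copy of $K_{2,k}$ with $k\approx\sqrt{T}$; this bound is due to~\cite{MV20}. For one pass, the end of the stream adds $\Theta(m)$ paths of length three between two vertices, and these close into cycles only if the two vertices were joined earlier. This adapts an argument for triangles from~\cite{BOV13}. We include both reductions in Section~\ref{sec:lb} so as to state them in the exact form that matches our algorithms.

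\subsection{Related Work}

\subsubsection{Four-cycles in streams}

The closest work is~\cite{LNP26a}. Sampling vertices at complementary rates over logarithmically many scales, together with sampling-based heaviness oracles, is the approach of that paper, and we adopt it. McGregor and Vorotnikova~\cite{MV20} grouped cycles by the number of common neighbors of a diagonal, and proved that few cycles have two heavy edges. Claim~\ref{clm:two} is a version of their lemma, and bounds in the spirit of Lemma~\ref{lem:regular} underlie~\cite{LNP26a} as well. Our contribution is a system of levels and weights that can be evaluated from the sample itself, and the bound that permits a single pass (Lemma~\ref{lem:hinged}).

Earlier one-pass algorithms include the sketch of Manjunath, Mehlhorn, Panagiotou and Sun~\cite{MMPS11}, with space roughly $m^4/T^2$, and an algorithm with space roughly $n$ for graphs with $T=\Omega(n^2)$~\cite{MV20}. The one-pass algorithm of~\cite{LNP26b} assumes that the cycles are not concentrated on individual vertices, edges or wedges. Ours assumes only that $T$ is large compared with $m$. When the stream is grouped into adjacency lists, two passes and space roughly $m/\sqrt{T}$ were known to suffice~\cite{MV20}.

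\subsubsection{Other patterns and other models}

For triangles, two passes and space roughly $m/\sqrt{T}$ suffice, and these algorithms also give separate treatment to heavy edges in the second pass~\cite{MVV16,CJ17}. Fichtenberger and Peng~\cite{FP22} gave a three-pass algorithm for arbitrary patterns, whose bound for four-cycles is $m^2/T$. In the query model, the method of~\cite{ELRS15} was extended to cliques in~\cite{ERS18}. Censor-Hillel, Even and Vassilevska Williams~\cite{CEV25} used unequal sampling rates for the vertices of a pattern to obtain faster counting algorithms.

\section{Preliminaries}\label{sec:prel}

The input is a sequence of edge insertions and deletions whose final result is a simple graph $G$ on $n$ vertices. The algorithm knows $n$ and an upper bound $m$ on the number of edges of $G$. The notation $O^*(\cdot)$ hides factors of $\poly(\log n,1/\eps)$, and logarithms are to base two.

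From now on a {\em cycle\/} is a four-cycle of $G$, not necessarily induced. Let $t_v$ and $t_e$ be the numbers of cycles through a vertex $v$ and an edge $e$. For an unordered pair $P=\{a,c\}$ of vertices, let $x_P=x_{ac}$ be the number of their common neighbors. A {\em traversal\/} is a tuple $(a,b,c,d)$ of distinct vertices such that $ab$, $bc$, $cd$ and $da$ are edges. Every cycle has eight traversals, and two {\em diagonals\/} $\{a,c\}$ and $\{b,d\}$. Double counting gives
\begin{equation}\label{eq:sums}
\sum_v t_v=\sum_e t_e=\sum_P x_P(x_P-1)=4T
\qquad\mbox{and}\qquad
\sum_{P:\,x_P\geq 2}x_P^2\leq 8T.
\end{equation}
Two disjoint edges are opposite in at most two cycles, so $T\leq m^2$.

For a power of two $R$, a {\em hash function\/} is a four-wise independent random map from the vertices to $\{1/R,2/R,\dots,1\}$ with uniform values. It can be stored in $O(\log(nR))$ bits. A value is at most $p$ with probability at most $p$, with equality if $p$ is a power of two in $[1/R,1]$. Different hash functions are always independent.

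Let $\cC$ be a set of tuples of vertices, all indexed by the same positions. For a set $I$ of positions, $N_I$ denotes the largest number of tuples in $\cC$ that agree with each other on all of $I$. We write $N_{13}$ for $N_{\{1,3\}}$, and so on. Given a number $p_j$ for each position, we let $p_I=\prod_{j\in I}p_j$.

\begin{lemma}\label{lem:moment}
Give each position $j$ its own hash function $h_j$ and a rate $p_j\in[1/R,1]$ that is a power of two. Call a tuple $(v_j)$ selected if $h_j(v_j)\leq p_j$ for all $j$. Let $Y$ be the number of selected tuples of $\cC$, divided by $\prod_jp_j$. Let $S=\sum_I N_I/p_I$, where $I$ ranges over the nonempty subsets of $\{j:p_j<1\}$. Then $\EX[Y]=|\cC|$ and $\var[Y]\leq S|\cC|$. In particular, the probability that no tuple is selected is at most $S/|\cC|$.
\end{lemma}

\begin{proof}
$Y$ is a sum of normalized indicators, each with expectation $1$. For two tuples, let $I$ be the set of positions with $p_j<1$ on which they agree. The covariance of their indicators is $1/p_I-1$, which vanishes when $I$ is empty. Given the first tuple and $I$, there are at most $N_I$ choices for the second. This bounds the variance, and the last statement is Chebyshev's inequality.
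\end{proof}

The following standard fact takes care of deletions.

\begin{claim}\label{clm:recover}
Fix an integer $s\geq 1$ and a condition on pairs of vertices. In one pass, with $O(s\log n)$ bits beyond those needed to evaluate the condition, one can find all edges of $G$ that satisfy it, or report that there are more than $s$ of them.
\end{claim}

\begin{proof}
Identify the pairs with distinct nonzero residues modulo a prime between $n^2$ and $2n^2$. For $0\leq j<2s$, maintain the sum of the $j$-th powers of the present edges that satisfy the condition. The sum for $j=0$ gives their number. Two different sets of size at most $s$ cannot have the same sums, as a Vandermonde matrix on at most $2s$ distinct points is nonsingular.
\end{proof}

\section{The Algorithm}\label{sec:alg}

We first describe the structure of a typical cycle. We then define the levels and the estimator as functions of the whole graph, and afterwards show that two passes suffice to evaluate the estimator.

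Let $K$ be the smallest power of two that is at least $512/\eps$. Until Subsection~\ref{subsec:final} the algorithm receives as advice a power of four $\tau\leq 4n^4$, and we set
\[
R=K^2\sqrt{\tau}.
\]
All procedures are defined for every such $\tau$. Their accuracy depends on the following assumption.

\begin{assumption}\label{as:advice}
$T\leq\tau\leq 128T$. Equivalently, $K^4T\leq R^2\leq 128K^4T$.
\end{assumption}

\subsection{Heavy and light edges}\label{subsec:structure}

\begin{definition}\label{def:regular}
A vertex or an edge is \textsf{heavy} if it lies on more than $R$ cycles, and \textsf{light} otherwise. Let $L_{ac}=\max\{x_{ac},\,t_a/R,\,t_c/R\}$. A cycle with traversal $(a,b,c,d)$ is
\begin{itemize}
\item \textsf{flat} if its four edges are light and $L_{ac}\cdot L_{bd}\leq R$;
\item \textsf{hinged} if exactly one of its edges is heavy, the two vertices off that edge are light, and $x_{ac},x_{bd}\leq K$.
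\end{itemize}
A cycle is \textsf{regular} if it is flat or hinged. The same terms apply to its traversals.
\end{definition}

Let $s=4T/R$. By Equation~\eqref{eq:sums} there are at most $s$ heavy edges and at most $s$ heavy vertices. Under Assumption~\ref{as:advice},
\begin{equation}\label{eq:s}
s^2\leq 16T/K^4\qquad\mbox{and}\qquad s\sqrt{T}\leq 4T/K^2.
\end{equation}

\begin{claim}\label{clm:two}
Under Assumption~\ref{as:advice}, at most $19T/K^2$ cycles have two or more heavy edges.
\end{claim}

\begin{proof}
At most $s^2$ cycles have two opposite heavy edges. For a pair $P$, let $y_P$ be the number of common neighbors that are joined to both vertices of $P$ by heavy edges. Then $\sum_Py_P\leq s^2/2$. The sum $\sum_Py_P(y_P-1)$ is four times the number of cycles with four heavy edges, so it is at most $4s^2$. Hence $\sum_Py_P^2\leq 5s^2$. By the Cauchy--Schwarz inequality and Equation~\eqref{eq:sums}, the number of cycles with two adjacent heavy edges is at most
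\[
\sum_{P:\,x_P\geq 1}y_P(x_P-1)\leq\sqrt{5s^2\cdot 4T}\leq 18T/K^2.
\]
Adding $s^2\leq T/K^2$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:regular}
Under Assumption~\ref{as:advice}, at most $24T/K$ cycles are not regular.
\end{lemma}

\begin{proof}
Both ends of a heavy edge are heavy. So an irregular cycle either is covered by Claim~\ref{clm:two} or belongs to one of the following three groups.

\smallskip\noindent
{\em Cycles with a heavy edge and a diagonal $P$ such that $x_P>K$.}
Let $z_P$ be the number of common neighbors that are joined to at least one vertex of $P$ by a heavy edge. Two such neighbors form with $P$ a cycle that has two heavy edges, so $\sum_Pz_P(z_P-1)\leq 4\cdot 19T/K^2$. Since $z_P\leq 1+\sqrt{z_P(z_P-1)}$, the size of this group is at most
\[
\sum_{P:\,x_P>K}z_P(x_P-1)\leq\frac{4T}{K}+\sqrt{\frac{76T}{K^2}\cdot 4T}\leq\frac{22T}{K}.
\]

\noindent
{\em Cycles with a diagonal $P$ such that $x_P\leq K$ and both vertices of $P$ are heavy.}
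There are at most $(s^2/2)(K^2/2)\leq 4T/K^2$ of these.

\smallskip\noindent
{\em Cycles with no heavy edge that are not flat.}
Such a cycle has a traversal $(a,b,c,d)$ that satisfies one of three inequalities.
\begin{enumerate}
\item $x_{ac}x_{bd}>R$. Given $\{a,c\}$, Equation~\eqref{eq:sums} leaves at most $8Tx_{ac}^2/R^2$ choices for $\{b,d\}$. Summing over the diagonals $\{a,c\}$ gives at most $64T^2/R^2$ cycles.
\item $x_{ac}t_b>R^2$. Given $\{a,c\}$, there are at most $4Tx_{ac}/R^2$ choices for $b$ and at most $x_{ac}$ choices for $d$. This gives at most $32T^2/R^2$ cycles.
\item $t_at_b>R^3$. Given $a$, there are at most $4Tt_a/R^3$ choices for $b$, and the light edge $ab$ lies on at most $R$ cycles. Summing over $a$ gives at most $16T^2/R^2$ cycles.
\end{enumerate}
This group thus has at most $112T/K^4$ members. The four bounds add up to at most $24T/K$.
\end{proof}

\subsection{Procedures for assigning levels}\label{subsec:levels}

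A {\em level\/} is a power of two between $1$ and $R$. The letters $\kappa$, $\lambda$ and $\mu$ always denote levels. Let $r=\lceil 8\ln(3Kn^2(1+\log R)^2)\rceil$, and choose hash functions $g^i_2,g^i_3,g^i_4$ for $i=1,\dots,r$. The lower index is the position in a traversal to which the function is applied.

\procbox{
Each test consists of trials $i=1,\dots,r$, and it \textbf{accepts} if more than $r/2$ trials succeed.

\medskip
\textbf{\texttt{Vertex-test}}$(v,\kappa)$, for $\kappa\geq 2$. Trial $i$ succeeds if, for $\lambda=1$ or for $\lambda=\kappa$, some traversal $(v,b,c,d)$ satisfies
\[ g^i_2(b)\leq 1/\kappa,\qquad g^i_3(c)\leq\lambda/R,\qquad g^i_4(d)\leq 1/\lambda. \]

\textbf{\texttt{Pair-test}}$(\{a,c\},\kappa)$, for $\kappa\geq 2$. Trial $i$ succeeds if $a$ and $c$ have a common neighbor $b$ with $g^i_2(b)\leq 1/\kappa$.

\medskip
\textbf{\texttt{Edge-test}}$(a,d,\kappa,\mu)$, for an edge $ad$ and $4\leq\mu\leq\kappa$. Trial $i$ succeeds if some traversal $(a,b,c,d)$ satisfies
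\[ g^i_2(b)\leq 1/\kappa,\qquad g^i_3(c)\leq\kappa/(\mu R). \]
}

A traversal or a common neighbor that makes a trial succeed is called a {\em witness}.

\begin{definition}\label{def:levels}
Let $\ell_v$ be the largest $\kappa$ for which \texttt{Vertex-test}$(v,\kappa)$ accepts, and let $\ell_{ac}$ be the largest $\kappa$ for which \texttt{Pair-test}$(\{a,c\},\kappa)$ accepts. Let $\mu_\kappa(a,d)$ be the largest $\mu$ for which \texttt{Edge-test}$(a,d,\kappa,\mu)$ accepts. In each case the value is $1$ if no test accepts.
\end{definition}

\begin{lemma}\label{lem:levels}
Under Assumption~\ref{as:advice}, with probability at least $1-1/K$ all of the following hold.
\begin{enumerate}
\item\label{it:vup} If $\ell_v>1$, then $t_v>\ell_vR/16$.
\item\label{it:vlow} For every vertex $v$ and every $\kappa\geq\ell_v$, at most $72K^2\kappa R$ regular traversals $(v,b,c,d)$ have $x_{vc}\leq 8\kappa$.
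\item\label{it:pair} Every diagonal $\{a,c\}$ satisfies $x_{ac}/8<\ell_{ac}<4x_{ac}$.
\item\label{it:edge} Let $\mu=\mu_\kappa(a,d)$. If $\mu>1$, then $t_{ad}>\mu R/4$, and in particular $ad$ is heavy. If $4\mu\leq\kappa$, then at most $48K\mu R$ regular cycles contain $ad$.
\end{enumerate}
\end{lemma}

When these four statements hold we say that the levels are {\em accurate}.

\begin{proof}
For each test we give a condition under which a trial succeeds with probability at most $1/4$, and a condition under which it succeeds with probability at least $3/4$.

\smallskip\noindent
{\em The pair test.} If $x_{ac}\leq\kappa/4$, the success probability is at most $1/4$ by the union bound. If $x_{ac}\geq 4\kappa$, it is at least $3/4$ by Lemma~\ref{lem:moment} with a single position.

\smallskip\noindent
{\em The edge test.} Each of the $t_{ad}$ traversals $(a,b,c,d)$ is a witness with probability $1/(\mu R)$. So the success probability is at most $1/4$ if $t_{ad}\leq\mu R/4$.

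Suppose instead that at least $12K\mu R$ regular cycles contain $ad$. Then $ad$ is heavy, and all these cycles are hinged. Apply Lemma~\ref{lem:moment} to their traversals $(a,b,c,d)$, using positions $2$ and $3$. We have $N_2,N_3\leq K$ and $N_{23}=1$. Hence $S\leq 3K\mu R$, and the trial fails with probability at most $1/4$.

\smallskip\noindent
{\em The vertex test.} There are $2t_v$ traversals that start at $v$, and for each of the two values of $\lambda$ each one is a witness with probability $1/(\kappa R)$. So the success probability is at most $1/4$ if $t_v\leq\kappa R/16$.

Let $\cN$ be the set of regular traversals $(v,b,c,d)$ with $x_{vc}\leq 4\kappa$, and suppose that $|\cN|\geq 36K^2\kappa R$. Then $t_v>\kappa R$, so $v$ is heavy, and it lies on the heavy edge of every hinged member of $\cN$. Let $\cN_0$ consist of the flat members, and let $\cN_1$ consist of the hinged members whose heavy edge is $vd$. Exchanging $b$ and $d$ shows that $|\cN|=|\cN_0|+2|\cN_1|$. So one of the two sets has at least $12K^2\kappa R$ members. We apply Lemma~\ref{lem:moment} to that set, using positions $2$, $3$ and $4$.

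For $\cN_0$ take $\lambda=\kappa$, so that $p_2=p_4=1/\kappa$ and $p_3=\kappa/R$. The edges at $v$ are light, and flatness gives $x_{bd}\leq R/L_{vc}\leq R/\kappa$. Therefore
\[
N_2,N_4\leq R,\qquad N_3\leq 16\kappa^2,\qquad N_{23},N_{34}\leq 4\kappa,\qquad N_{24}\leq R/\kappa,\qquad N_{234}=1,
\]
and $S\leq 28\kappa R$. For $\cN_1$ take $\lambda=1$, so that $p_2=1/\kappa$, $p_3=1/R$ and $p_4=1$. Here $N_2\leq R$, $N_3\leq K^2$ and $N_{23}\leq K$, so $S\leq 3K^2\kappa R$. In both cases the trial fails with probability at most $1/4$.

\smallskip
There are at most $3n^2(1+\log R)^2$ tests. By Hoeffding's inequality and the union bound, with probability at least $1-1/K$ every test rejects under its first condition and accepts under its second. Assume that this happens.

Item~\ref{it:vup}, the upper bound in Item~\ref{it:pair} and the first part of Item~\ref{it:edge} follow from the first conditions (recall that a diagonal has $x_{ac}\geq 2$). Item~\ref{it:vlow} holds because the vertex test at level $2\kappa$ rejects. The lower bound in Item~\ref{it:pair} holds because the pair test at level $2\ell_{ac}$ rejects. The second part of Item~\ref{it:edge} holds because the edge test at level $4\mu$ rejects. If $\kappa=R$ or $\ell_{ac}=R$ there is no next level, but then the bounds follow from $2T\leq R^2$ and $x_{ac}^2\leq 8T<R^2$.
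\end{proof}

\subsection{The weights and the estimator}\label{subsec:estimator}

For $\lambda\leq\kappa$ define the {\em nominal rates\/}
\[
q(\kappa,\lambda)=(q_1,q_2,q_3,q_4)=\left(\frac{\kappa}{R},\ \frac{1}{\kappa},\ \frac{\lambda}{R},\ \frac{1}{\lambda}\right).
\]

\begin{definition}\label{def:weight}
The \textsf{type} of a traversal $C=(a,b,c,d)$ is the pair $(\kappa,\mu)$, where
\[
\kappa=\max\{\ell_a,\ell_c,\ell_{ac}\}\qquad\mbox{and}\qquad\mu=\mu_\kappa(a,d).
\]
Its nominal rates are $q(\kappa,\kappa/\mu)$, and its \textsf{weight} is
\[
\wt(C)=
\begin{cases}
1/2 & \mbox{if }\mu>1,\\
1/8 & \mbox{if }\mu_\kappa(a,b)=\mu_\kappa(a,d)=\mu_\kappa(c,b)=\mu_\kappa(c,d)=1,\\
0 & \mbox{otherwise.}
\end{cases}
\]
\end{definition}

\begin{claim}\label{clm:weight}
The weights of the eight traversals of any cycle sum to at most $4$. If the levels are accurate and the cycle is regular, they sum to exactly $1$.
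\end{claim}

\begin{proof}
The first statement is immediate. For the second, fix a diagonal $\{a,c\}$ of the cycle. The four traversals that start at $a$ or at $c$ have the same $\kappa$, and their first and last vertices are $(a,b)$, $(a,d)$, $(c,b)$ and $(c,d)$. By Item~\ref{it:edge} of Lemma~\ref{lem:levels}, at most one of these four pairs has $\mu_\kappa>1$. If none does, each traversal has weight $1/8$. If one does, one traversal has weight $1/2$ and the others have weight $0$. Either way, each diagonal contributes $1/2$.
\end{proof}

The next lemma says that no part of a cycle is shared by more traversals of one type than their rates can tolerate.

\begin{lemma}\label{lem:spread}
Suppose that Assumption~\ref{as:advice} holds and the levels are accurate. Let $\cC_{\kappa,\mu}$ be the set of regular traversals of type $(\kappa,\mu)$ and positive weight, and let $q=q(\kappa,\lambda)$ for $\lambda=\kappa/\mu$. Then for an absolute constant $c_1$ and every nonempty $I\subseteq\{1,2,3,4\}$, this set satisfies
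\[
N_I\leq c_1K^2\cdot R^2q_I.
\]
\end{lemma}

\begin{proof}
The values of $R^2q_I$ are listed below. All of them are at least $1$.
\[
\begin{array}{c|ccccccc}
I & 1 & 2 & 3 & 4 & 12,\ 34 & 14 & 23\\ \hline
R^2q_I & \kappa R & R^2/\kappa & \lambda R & R^2/\lambda & R & \mu R & R/\mu
\end{array}
\]
\[
\begin{array}{c|ccccccc}
I & 13 & 24 & 123 & 134 & 124 & 234 & 1234\\ \hline
R^2q_I & \kappa\lambda & R^2/(\kappa\lambda) & \lambda & \kappa & R/\lambda & R/\kappa & 1
\end{array}
\]
Items refer to Lemma~\ref{lem:levels}. Every member $(a,b,c,d)$ of $\cC_{\kappa,\mu}$ has $\ell_a,\ell_c\leq\kappa$, and $x_{ac}<8\kappa$ by Item~\ref{it:pair}. So Item~\ref{it:vlow} gives
\begin{equation}\label{eq:vertexload}
N_1,N_3\leq 72K^2\kappa R.
\end{equation}
We also have
\begin{equation}\label{eq:edgeload}
N_{14}\leq 288K^2\mu R.
\end{equation}
This follows from Item~\ref{it:edge} if $4\mu\leq\kappa$, and from $N_{14}\leq N_1$ otherwise. When $\mu=1$, the set $\cC_{\kappa,\mu}$ is closed under exchanging $a$ with $c$ and under exchanging $b$ with $d$. In that case the bound~\eqref{eq:edgeload} applies to $N_{12}$, $N_{23}$ and $N_{34}$ too.

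It suffices to bound $N_I$ separately for the flat members and for the hinged members.

\smallskip\noindent
{\em Flat members.} By Item~\ref{it:edge} these exist only if $\mu=1$, so $\lambda=\kappa$. Items~\ref{it:vup} and~\ref{it:pair} give $\kappa\leq 16L_{ac}$, and hence $L_{bd}\leq 16R/\kappa$. It follows that
\[
N_2,N_4\leq 32R^2/\kappa,\qquad N_{124},N_{234}\leq 16R/\kappa,\qquad N_{24}\leq(16R/\kappa)^2.
\]
From $x_{ac}<8\kappa$ we get $N_{123},N_{134}\leq 8\kappa$ and $N_{13}\leq 64\kappa^2$. The edges are light, so $N_{12},N_{23},N_{34},N_{14}\leq R$. Together with~\eqref{eq:vertexload} and $N_{1234}\leq 1$, this covers every $I$.

\smallskip\noindent
{\em Hinged members.} If $I$ contains $\{1,3\}$ or $\{2,4\}$, then $N_I\leq K^2$, which is enough. What remains are the four single positions and the four edges. Note that if $\mu>1$, then the heavy edge is $ad$, and the vertices $b$ and $c$ are light.

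We start with $N_4$, for which $R^2q_4=\mu R^2/\kappa$. If $\kappa\leq 4K$, then $N_4\leq 2T\leq 4K\cdot R^2/\kappa$. Suppose that $\kappa>4K$. Since $\ell_{ac}<4x_{ac}\leq 4K$, one of $\ell_a$ and $\ell_c$ equals $\kappa$. By Item~\ref{it:vup} the corresponding vertex lies in the set $Z=\{v:t_v>\kappa R/16\}$. We have $|Z|\leq 64T/(\kappa R)\leq 64R/\kappa$, and all vertices of $Z$ are heavy. If $\mu>1$, the vertex in $Z$ must be $a$, so $N_4\leq|Z|\cdot N_{14}$. If $\mu=1$, then $N_4\leq|Z|\cdot(N_{14}+N_{34})$. In both cases~\eqref{eq:edgeload} gives $N_4=O(K^2\mu R^2/\kappa)$.

If $\mu=1$, then $N_2=N_4$ by symmetry, and the other sets $I$ are covered by~\eqref{eq:vertexload} and~\eqref{eq:edgeload}.

Finally, let $\mu>1$. The bounds on $N_1$ and $N_{14}$ are again~\eqref{eq:vertexload} and~\eqref{eq:edgeload}. As $b$ and $c$ are light, each of $N_2$, $N_3$, $N_{12}$ and $N_{34}$ is at most $2R$, and the corresponding entries of the table are at least $R$. Once $b$ and $c$ are fixed, a traversal is determined by the ordered edge $(a,d)$, which satisfies $t_{ad}>\mu R/4$. There are at most $32T/(\mu R)\leq 32R/\mu$ such ordered edges, and this bounds $N_{23}$.
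\end{proof}

We can now define the estimator. Let $\Lambda$ be the smallest power of two that is at least $15360\,c_1K^8(1+\log R)^2$. Choose four more hash functions $h_1,\dots,h_4$. For a traversal $C=(v_1,v_2,v_3,v_4)$ with nominal rates $q$, let $p_j=\min\{1,\Lambda q_j\}$, and say that $C$ is {\em selected\/} if $h_j(v_j)\leq p_j$ for all $j$. Let
\begin{equation}\label{eq:X}
X=\sum_{C\ \mathrm{selected}}\frac{\wt(C)}{p_1p_2p_3p_4},
\end{equation}
where each term uses the rates of its own traversal. For a set $\cS$ of cycles, let $X_\cS$ be the part of this sum that comes from traversals of cycles in $\cS$. Types and weights do not depend on $h_1,\dots,h_4$.

\begin{lemma}\label{lem:error}
For every $\tau$, $\EX[X]\leq 4T$. If Assumption~\ref{as:advice} holds and accurate levels are fixed, then every set $\cS$ of cycles satisfies
\[
\EX\Big[\big|X_\cS-|\cS|\big|\Big]\leq 121T/K,
\]
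where the expectation is over $h_1,\dots,h_4$.
\end{lemma}

\begin{proof}
Each traversal contributes its weight in expectation, so the first statement follows from Claim~\ref{clm:weight}.

For the second, the irregular cycles contribute at most $24T/K$ to $|\cS|$, by Lemma~\ref{lem:regular}, and at most $96T/K$ to $\EX[X_\cS]$. The expected contribution of the regular cycles of $\cS$ equals their number, by Claim~\ref{clm:weight}. It remains to show that this contribution has standard deviation at most $T/K$.

Split it according to type. Within a type, all positive weights are equal and are at most $1$. If $I$ is a nonempty set of positions with $p_j<1$, then $p_I\geq\Lambda q_I$. Passing to a subset of $\cC_{\kappa,\mu}$ does not increase $N_I$. So by Lemmas~\ref{lem:moment} and~\ref{lem:spread}, the contribution of type $(\kappa,\mu)$ has variance at most
\[
\frac{15c_1K^2R^2}{\Lambda}\cdot|\cC_{\kappa,\mu}|\leq\frac{1920\,c_1K^6T}{\Lambda}\cdot|\cC_{\kappa,\mu}|.
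\]
There are at most $(1+\log R)^2$ types and $8T$ traversals. The standard deviation of a sum is at most the sum of the standard deviations, and by the Cauchy--Schwarz inequality the latter is at most
\[
\sqrt{\frac{1920\,c_1K^6T}{\Lambda}\cdot(1+\log R)^2\cdot 8T}\leq\frac{T}{K}.\qedhere
\]
\end{proof}

\subsection{Estimating the number of cycles given $\tau$}\label{subsec:advice}

Let $u(v)$ be the smallest value that any of the $\rho=3r+4$ hash functions assigns to $v$, and let
\[
\pi=2\rho^2(1+\log R)\Lambda^2/R.
\]
Note that $\pi=O^*(1/\sqrt{\tau})$. Both passes below are implemented using Claim~\ref{clm:recover}.

\procbox{
\textbf{\texttt{Estimate-with-advice}}$(\tau,\eps)$
\begin{enumerate}
\item Choose the hash functions $g^i_j$ and $h_j$.
\item (First pass.) Collect the set $F$ of edges $vw$ with $u(v)u(w)\leq\Lambda^2/R$. If $|F|>K\pi m$, abort and output $0$.
\item (Second pass.) Collect the set $F'$ of edges that form a cycle with three edges of $F$. If $|F'|>4K\pi^2\tau$, abort and output $0$. Let $H=F\cup F'$.
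\item\label{step:sum} For each traversal $C=(v_1,v_2,v_3,v_4)$ in $H$, and each pair $(\kappa,\mu)$ with $\mu=1$ or $4\leq\mu\leq\kappa$:
\begin{enumerate}
\item Let $q=q(\kappa,\kappa/\mu)$ and $p_j=\min\{1,\Lambda q_j\}$. Proceed only if $h_j(v_j)\leq p_j$ for all $j$.
\item\label{step:test} Using only witnesses in $H$, decide whether $C$ has type $(\kappa,\mu)$. If it does, compute $\wt(C)$ and add $\wt(C)/(p_1p_2p_3p_4)$ to a running sum.
\end{enumerate}
\item Output the sum.
\end{enumerate}
}

The next lemma is the reason why no third pass is needed.

\begin{lemma}\label{lem:visible}
If \texttt{Estimate-with-advice} does not abort, then it outputs the value $X$ of Equation~\eqref{eq:X}.
\end{lemma}

\begin{proof}
For $\lambda\leq\kappa$ and $q=q(\kappa,\lambda)$, call a traversal $(v_1,v_2,v_3,v_4)$ {\em $(\kappa,\lambda)$-visible\/} if $u(v_j)\leq\Lambda q_j$ for all $j$. Each of $q_1q_2$, $q_2q_3$ and $q_3q_4$ is at most $1/R$. So the first three edges of a visible traversal are in $F$, and its last edge is in $F'$. In particular, every selected traversal of $G$ is examined in Step~\ref{step:sum}.

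Now let $C=(a,b,c,d)$ reach Step~\ref{step:test} with the pair $(\kappa,\mu)$, and let $\lambda=\kappa/\mu$. Then $C$ is $(\kappa,\lambda)$-visible, and in particular $u(a),u(c)\leq\Lambda\kappa/R$. We show that every witness of every test that this step needs lies in $H$. As $H$ is a subgraph of $G$, those tests then have the same outcomes in $H$ as in $G$.

By Definition~\ref{def:levels}, whether $\max\{\ell_a,\ell_c,\ell_{ac}\}=\kappa$ is determined by the vertex and pair tests at levels $\kappa'\geq\kappa$. A witness for the vertex test of $a$ or $c$ at such a level is $(\kappa',1)$-visible or $(\kappa',\kappa')$-visible, because $\Lambda\kappa/R\leq\Lambda\kappa'/R$. A witness $b'$ for the pair test has $u(b')\leq 1/\kappa$, so both $ab'$ and $cb'$ are in $F$.

Whether $\mu_\kappa(a,d)=\mu$ is determined by the edge tests at levels $\mu'\geq\mu$. Let $\lambda'=\kappa/\mu'$. Since $u(d)\leq\Lambda/\lambda\leq\Lambda/\lambda'$, a witness $(a,b',c',d)$ for such a test is $(\kappa,\lambda')$-visible.

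If $\mu>1$, the weight is $1/2$ and nothing more is needed. If $\mu=1$, then $\lambda=\kappa$ and $u(b),u(d)\leq\Lambda/\kappa$. The argument of the last paragraph then applies to $(a,b)$, $(c,b)$ and $(c,d)$ as well, so the weight is computed correctly.
\end{proof}

\begin{theorem}\label{thm:advice}
\texttt{Estimate-with-advice} makes two passes and uses $O^*(1+m/\sqrt{\tau})$ bits. For every $\tau$, its output is at most $16T$ with probability at least $3/4$. Under Assumption~\ref{as:advice}, it aborts with probability at most $2/K$, and its output is in $[(1-\eps)T,(1+\eps)T]$ with probability at least $3/4$.
\end{theorem}

\begin{proof}
The memory holds the hash functions, $O(K\pi m+K\pi^2\tau+1)$ words for the two edge sets, and a few counters. This gives the space bound. The bound of $16T$ follows from Lemmas~\ref{lem:error} and~\ref{lem:visible} and Markov's inequality.

For every $p>0$ we have $\Pr[u(v)\leq p]\leq\rho p$. If $vw\in F$, then for some $0\leq j\leq\log R$ we have $2^{-j-1}<u(v)\leq 2^{-j}$, and hence $u(w)\leq 2^{j+1}\Lambda^2/R$. Summing over $j$ shows that each edge is in $F$ with probability at most $\pi$, so $\EX[|F|]\leq\pi m$.

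For an edge to be in $F'$, the two edges adjacent to it on some cycle must both be in $F$. These two edges are disjoint, and the values $u(v)$ are four-wise independent. Hence $\EX[|F'|]\leq 4T\pi^2\leq 4\tau\pi^2$. By Markov's inequality the algorithm aborts with probability at most $2/K$.

The levels are inaccurate with probability at most $1/K$. When they are accurate, Lemma~\ref{lem:error} gives $\Pr[|X-T|>\eps T]\leq 121/(K\eps)\leq 121/512$. The total failure probability is at most $121/512+3/K<1/4$.
\end{proof}

\subsection{A single pass for graphs with many cycles}\label{subsec:single}

The second pass serves only the hinged cycles. We show that their number exceeds $m$ by very little.

\begin{lemma}\label{lem:hinged}
Under Assumption~\ref{as:advice}, there are at most $m+12T/K$ hinged cycles.
\end{lemma}

\begin{proof}
Let $w_v$ be the number of heavy edges at $v$, so that $\sum_vw_v\leq 2s$. For each non-isolated vertex $b$, fix a neighbor $f(b)$ that maximizes $w$. Consider a hinged cycle $(a,b,c,d)$ whose heavy edge is $ad$. If $a=f(b)$ and $d=f(c)$, then the cycle is determined by the edge $bc$. There are at most $m$ such cycles.

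For any other hinged cycle we may assume, by reversing the traversal, that $a\neq f(b)$. Given $b$ and $a$, there are at most $w_a$ choices for $d$, and then at most $x_{bd}\leq K$ choices for $c$. Moreover, $w_a\leq\sqrt{w_aw_{f(b)}}$, and $b$ is a common neighbor of the pair $\{a,f(b)\}$. This pair together with $b$ determines $a$. So the number of these cycles is at most
\[
K\sum_{P=\{v,v'\}}\sqrt{w_vw_{v'}}\cdot x_P.
\]
We have $x_P\leq 1+\sqrt{x_P(x_P-1)}$ and $\sum_P\sqrt{w_vw_{v'}}\leq\sum_Pw_vw_{v'}\leq 2s^2$. By the Cauchy--Schwarz inequality and Equations~\eqref{eq:sums} and~\eqref{eq:s}, the displayed quantity is at most
\[
K\left(2s^2+\sqrt{2s^2\cdot 4T}\right)\leq 12T/K.\qedhere
\]
\end{proof}

The {\em single-pass version\/} of \texttt{Estimate-with-advice} differs in three ways. The vertex test uses only $\lambda=\kappa$. There are no edge tests, so every value $\mu_\kappa(\cdot,\cdot)$ is $1$. The second pass is omitted, and $H=F$. In this version every traversal has weight $1/8$ and nominal rates of the form $q(\kappa,\kappa)$.

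\begin{theorem}\label{thm:single}
If $T\geq Km$, then the single-pass version has the space bound and all the guarantees stated in Lemma~\ref{lem:error} and Theorem~\ref{thm:advice}.
\end{theorem}

\begin{proof}
For the rates $q(\kappa,\kappa)$ we also have $q_4q_1=1/R$, so all four edges of a $(\kappa,\kappa)$-visible traversal are in $F$. Only visible traversals of this kind now occur in the proof of Lemma~\ref{lem:visible}, and so that lemma holds with $H=F$.

In Lemma~\ref{lem:levels}, Items~\ref{it:vup} and~\ref{it:pair} are unaffected. Item~\ref{it:vlow} holds with ``flat'' in place of ``regular'', by the analysis of $\cN_0$, which used only $\lambda=\kappa$. We now take accuracy to mean these three statements. They are all that the proof of Lemma~\ref{lem:spread} uses for flat traversals with $\mu=1$. Hence, as in Lemma~\ref{lem:error}, the contribution of the flat cycles to $X_\cS$ is unbiased and has standard deviation at most $T/K$.

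By Lemmas~\ref{lem:regular} and~\ref{lem:hinged}, at most $m+36T/K\leq 37T/K$ cycles are not flat, and each contributes exactly $1$ in expectation. Therefore $\EX[|X_\cS-|\cS||]\leq T/K+2\cdot 37T/K\leq 121T/K$. The proof of Theorem~\ref{thm:advice} now applies without change.
\end{proof}

\subsection{The final algorithm}\label{subsec:final}

We remove the advice by a geometric search, as in~\cite{ELRS15}. Here all guesses must be tried during the same passes. Below, $c_2$ is a sufficiently large constant.

\procbox{
\textbf{\texttt{Estimate}}$(\oT,\eps)$
\begin{enumerate}
\item For every power of four $\tau$ with $\oT\leq\tau\leq 4n^4$, run $\lceil c_2\log(n/\eps)\rceil$ independent copies of \texttt{Estimate-with-advice}$(\tau,\eps)$, all in parallel. If $\oT\geq Km$, use the single-pass version.
\item Let $M_\tau$ be the median of the outputs for $\tau$.
\item Output $M_\tau$ for the largest $\tau$ such that $M_\tau\geq\tau/8$, or $0$ if there is no such $\tau$.
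\end{enumerate}
}

\begin{theorem}\label{thm:main}
Let $0<\eps\leq 1/2$ and $1\leq\oT\leq T$. With probability at least $1-\eps/n$, \texttt{Estimate} outputs a value in $[(1-\eps)T,(1+\eps)T]$. It uses $O^*(m/\sqrt{\oT})$ bits and makes at most two passes. If $\oT\geq 1024m/\eps$, it makes one pass.
\end{theorem}

\begin{proof}
There are $O^*(1)$ copies, each with $\tau\geq\oT$, and $\oT\leq T\leq m^2$. This gives the space bound. The statement about passes follows from $K<1024/\eps$.

By Theorems~\ref{thm:advice} and~\ref{thm:single} and Hoeffding's inequality, two things hold with probability at least $1-\eps/n$. First, $M_\tau\leq 16T$ for every $\tau$. Second, $M_\tau\in[(1-\eps)T,(1+\eps)T]$ for every $\tau\in[T,128T]$. In this event no $\tau>128T$ passes the test $M_\tau\geq\tau/8$. The power of four in $[T,4T)$ does pass it, since its median is at least $T/2$. So the chosen $\tau$ lies in $[T,128T]$, and the output is correct.
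\end{proof}

\begin{corollary}\label{cor:sample}
With the space and the passes of Theorem~\ref{thm:main}, one can output a cycle (or a failure symbol) whose distribution is within total variation distance $\eps$ of the uniform distribution on cycles.
\end{corollary}

\begin{proof}
Run one extra copy for each $\tau$. In the extra copy for the chosen $\tau$, pick a selected traversal with probability proportional to its term in $X$, and output its cycle. Fail if no $\tau$ is chosen, if the copy aborts, or if $X=0$. For any set $\cS$ of cycles,
\[
\left|\frac{X_\cS}{X}-\frac{|\cS|}{T}\right|\leq\frac{|X-T|+\big|X_\cS-|\cS|\big|}{T},
\]
where $0/0$ is read as $0$. By Lemma~\ref{lem:error}, the probability of outputting a member of $\cS$ differs from $|\cS|/T$ by at most $\eps/n+3/K+242/K$. This is at most $\eps$, as $n\geq 4$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

In this section the streams have no deletions, the graphs have $\Theta(m)$ vertices and at most $m$ edges, and $m$ is sufficiently large. An algorithm is required to give a $(1\pm\eps)$-approximation with probability at least $2/3$ whenever $T\geq\oT$. We assume that $\eps\leq 1/4$ and $1\leq\oT\leq m^2/200$.

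Let $k$ be the least integer with $\binom{k}{2}\geq\oT$, and let $T_0=\binom{k}{2}$. Then $T_0\leq 3\oT$ and $k\leq m/8$. Both constructions contain a separate copy of $K_{2,k}$. It has at most $m/4$ edges and exactly $T_0$ cycles, which ensures that $T\geq\oT$.

\begin{proposition}[\cite{MV20}]\label{prop:multi}
Every algorithm that makes $p$ passes uses $\Omega\big(m/(p\sqrt{\oT})\big)$ bits.
\end{proposition}

\begin{proof}
Let $N=\lfloor m/(4k)\rfloor$. Alice and Bob hold subsets of $\{1,\dots,N\}$ that share at most one element. Deciding whether they share one requires $\Omega(N)$ bits of communication~\cite{KS92,Raz92}. Take $N$ disjoint groups of $k$ vertices, and two more vertices $a$ and $c$. Alice joins $a$ to all vertices of the groups in her set, and Bob does the same with $c$. The graph has $T_0$ cycles if the sets are disjoint, and $2T_0$ otherwise. The players can run the algorithm by exchanging its memory $2p-1$ times.
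\end{proof}

\begin{proposition}\label{prop:onepass}
If in addition $\oT\leq m/(200\eps)$, then every one-pass algorithm uses $\Omega(m)$ bits.
\end{proposition}

\begin{proof}
Let $G_0$ be the point--line incidence graph of a projective plane, chosen to have $\Omega(m)$ edges and at most $m/2$ edges. It has no four-cycle. Alice holds a subset of its edges, and Bob holds one edge $ad$ of $G_0$. For Bob to decide from a single message whether Alice holds $ad$, the message must have $\Omega(m)$ bits~\cite{KNR99}.

Alice streams her edges and sends the memory to Bob. He adds $\lfloor m/12\rfloor$ paths of length three between $a$ and $d$, with new inner vertices, and the copy of $K_{2,k}$. A four-cycle through an inner vertex of a path consists of that path and the edge $ad$. So the graph has $T_0+\lfloor m/12\rfloor$ cycles if Alice holds $ad$, and $T_0$ cycles otherwise. Since $2\eps T_0\leq 6m/200<(1-\eps)\lfloor m/12\rfloor$, a $(1\pm\eps)$-approximation distinguishes the two cases.
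\end{proof}

\end{document}
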